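\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathsf{ED}}
\newcommand{\ham}{\mathsf{HD}}
\newcommand{\dis}{\mathsf{DIS}}

\title{A Simple Lower Bound for Asymmetric Streaming Edit Distance\\
over Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{edit distance} ($\ed$) in the asymmetric streaming model,
where a string $x$ arrives as a stream and a string $y$ can be queried freely.
Li and Zheng proved that a randomized $R$-pass algorithm needs space
$\Omega(\min(k,|\Sigma|)/R)$ to decide whether $\ed(x,y)\ge k$ over an
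alphabet $\Sigma$.

We give a short proof of their theorem. It consists of one reduction from Set
Disjointness, which serves every threshold, length and alphabet at once. The
strings in the reduction are binary, and $y$ has only three runs. As a result
the bound improves to $\Omega(k/R)$ for every alphabet with at least two
symbols.
\end{abstract}

\section{Introduction}

The edit distance between two strings counts the insertions, deletions and
substitutions needed to turn one into the other. It is a basic tool for
comparing texts and genomes, and such inputs are often too long to keep in
memory. This motivates the \emph{asymmetric streaming model}, studied by Saks
and Seshadhri \cite{SS13} following Andoni, Krauthgamer and Onak \cite{AKO10}.
Here an algorithm scans $x$ from left to right, looks up symbols of $y$ at
will, and is charged only for its working memory.

Approximation in this model can be done in little space. For strings of length
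$n$, one pass gives a constant factor with $\tilde O(n^\delta)$ bits for any
constant $\delta>0$, and a factor $1+\eps$ with $\tilde O(\sqrt n/\eps)$ bits
\cite{FHRS20,CJLZ20}. Exact computation is much harder. Li and Zheng
\cite[Theorem~1]{LZ21} showed that there is a constant $c$ such that, whenever
$n\ge ck$, deciding $\ed(x,y)\ge k$ for $x,y\in\Sigma^n$ with a randomized
$R$-pass algorithm takes space $\Omega(\min(k,|\Sigma|)/R)$. Since the Hamming
distance needs only a counter, this separates the two distances exponentially.

Their proof takes $y$ to be an increasing sequence. It puts edit scripts into
a normal form, and then finds the distance from each half of $x$ to the
prefixes or suffixes of $y$, with cases for the cut position modulo $3$ and for
the number of deletions. A second construction makes the lengths of $x$ and $y$
equal. Two padding lemmas then adjust $k$ and $n$, with large and small
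alphabets treated separately. We know of no other proof, and the purpose of
this paper is to give one that needs none of these steps.

\subparagraph*{Related work.}
Clifford, Jalsenius, Porat and Sach \cite{CJPS11} proved linear one-pass lower
bounds for online pattern matching, where a distance is reported at every
position of the text. One of their reductions slides a constant pattern along
the stream, as ours implicitly does. Janczewski and Starikovskaya \cite{JS26}
study approximate pattern matching in the asymmetric model. Ruth and Lladser
\cite{RL21} determined the edit distance to a string with at most two runs
(maximal blocks of equal symbols), and showed that for strings of equal length
it is just the Hamming distance. Our Lemma~\ref{lem:window} is an analogue, in
the form of an inequality, for three runs.

\subsection{Our Contribution}

We prove the following theorem.

\begin{theorem}\label{thm:main}
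Let $k\ge1$, $n\ge 3k$ and $|\Sigma|\ge2$. If a randomized $R$-pass algorithm
in the asymmetric streaming model decides whether $\ed(x,y)\ge k$ for all
$x,y\in\Sigma^n$, with success probability at least $2/3$, then it uses
$\Omega(k/R)$ bits of space.
\end{theorem}

As $k\ge\min(k,|\Sigma|)$, this contains the theorem of Li and Zheng, with
$c=3$. (Over a one-symbol alphabet there is nothing to decide.) The only
outside result in the proof is the communication lower bound for Set
Disjointness, on which \cite{LZ21} also relies. We do not revisit the other
results of that paper.

Theorem~\ref{thm:main} also removes the alphabet size conditions from
\cite[Corollary~1.1]{LZ21}.

\begin{corollary}\label{cor:main}
Let $|\Sigma|\ge2$ and $n\ge3$. For strings in $\Sigma^n$, a randomized
$R$-pass algorithm in the asymmetric streaming model with success probability
at least $2/3$ needs space
\begin{enumerate}
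\item $\Omega(n/R)$ to compute $\ed(x,y)$;
\item $\Omega(\min(1/\eps,n)/R)$ to compute a $1+\eps$ approximation of
$\ed(x,y)$, for $0<\eps\le1$.
\end{enumerate}
\end{corollary}

For a constant number of passes, Theorem~\ref{thm:main} is tight up to a factor
of $O(\log n)$, because the banded dynamic program \cite{Ukk85} runs in one
pass with $O(k\log n)$ bits. Also, three runs in $y$ are the fewest that could
give our bound, by the result of \cite{RL21}.

\subsection{Overview of our Techniques}

We keep the framework of \cite{LZ21}. The string $y$ is fixed, Alice and Bob
build the two parts of $x$ from their inputs to Set Disjointness, and each
input bit is written next to its complement so that the counts do not depend
on the input. A reference string with three runs also appears in \cite{LZ21},
in a deterministic lower bound for longest common subsequence. The new
ingredients are the hard instance for edit distance and its analysis.

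Take $y=1^a0^m1^m$. We show that no edit script can do better than to slide the
run of zeros by some amount $s$, at price $|s|$, and then pay for the
mismatches that remain. This replaces all edit scripts by a single parameter.

As the run slides to the right, its left end moves through Alice's string and
its right end moves through Bob's. We choose these strings so that every four
steps remove exactly four mismatches, which just repays the price of sliding.
The total cost thus returns to $k$ after each block of four steps. Inside the
$i$-th block, it drops below $k$ precisely when both players hold element $i$.

\subsection{Open Problems}

For $1+\eps$ approximation with constant $\eps$, Corollary~\ref{cor:main} gives
only a constant bound, far from the $\tilde O(\sqrt n)$ space of the algorithms
above. Narrowing this gap seems to require a different kind of instance.

\section{Preliminaries}

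We write $[t]=\{1,\dots,t\}$, use $\circ$ for concatenation, and let $b^\ell$
be the string of $\ell$ copies of $b$. For a binary string $u$, the string
$\bar u$ is its bitwise complement.

\textbf{Distances.} $\ed(x,y)$ is the least number of single-symbol insertions,
deletions and substitutions that turn $x$ into $y$. If $y=y^1\circ y^2\circ
y^3$, then cutting an optimal alignment at the two boundaries gives a partition
$x=x^1\circ x^2\circ x^3$, with possibly empty pieces, such that
\begin{equation}\label{eq:split}
\ed(x,y)=\ed(x^1,y^1)+\ed(x^2,y^2)+\ed(x^3,y^3).
\end{equation}
For $|x|=|y|$, the Hamming distance $\ham(x,y)$ is the number of
\emph{mismatches}, that is, positions where $x$ and $y$ differ. A $1+\eps$
approximation of $\ed(x,y)$ is a number between $\ed(x,y)$ and
$(1+\eps)\ed(x,y)$.

\textbf{Set Disjointness.} Alice holds $\alpha\in\{0,1\}^t$ and Bob holds
$\beta\in\{0,1\}^t$. We set $\dis(\alpha,\beta)=0$ if $\alpha_i=\beta_i=1$ for
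some $i\in[t]$, and $\dis(\alpha,\beta)=1$ otherwise.

\begin{lemma}[\cite{KS92,Raz92}]\label{lem:dis}
Every randomized protocol that computes $\dis$ on $t$-bit inputs with error at
most $1/3$ communicates $\Omega(t)$ bits, regardless of the number of rounds.
\end{lemma}

\section{Lower Bound for Edit Distance}

Fix $k\ge10$ and $n\ge3k$, and set
\[
t=\lfloor k/10\rfloor,\qquad m=4t,\qquad h=k-6t,\qquad a=n-2m.
\]
Then $h\ge m$ and $a-h=n-k-2t\ge k$.

Alice turns $\alpha\in\{0,1\}^t$ into a string $u\in\{0,1\}^m$ by writing
$1000$ for each $0$ and $0100$ for each $1$. Bob turns $\beta$ into $v$ by the
same rule. Each of $u,v$ has $t$ ones and $3t$ zeros. Define two strings of
length $n$:
\[
\begin{array}{ccccccc}
x&=&0^h\,1^{a-h}&\circ&\bar u&\circ&v,\\[2pt]
y&=&1^a&\circ&0^m&\circ&1^m.
\end{array}
\]

\begin{theorem}\label{thm:reduction}
$\ed(x,y)\ge k$ if and only if $\dis(\alpha,\beta)=1$.
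\end{theorem}

For $-a\le s\le m$, let $y_s$ be $y$ with its run of zeros moved by $s$, and
let $F(s)$ be the cost of this move:
\[
y_s=1^{a+s}\,0^m\,1^{m-s},\qquad F(s)=|s|+\ham(x,y_s).
\]
We prove Theorem~\ref{thm:reduction} with two lemmas. The first uses nothing
about $x$ except its length.

\begin{lemma}\label{lem:window}
$\ed(x,y)\ge\min_s F(s)$.
\end{lemma}

\begin{proof}
Let $y^1,y^2,y^3$ be the runs of $y$. Given a partition $x=x^1\circ x^2\circ
x^3$, call a symbol of $x^j$ \emph{wrong} if it differs from the symbol of the
run $y^j$, and call $\max(0,|y^j|-|x^j|)$ the \emph{deficit} of $x^j$. The
\emph{weight} of the partition is the number of wrong symbols plus the total
deficit. Turning $x^j$ into $y^j$ takes a deletion or substitution for each
wrong symbol, and an insertion for each unit of deficit. So by \eqref{eq:split}
some partition has weight at most $\ed(x,y)$.

Suppose $|x^2|\ne m$. Since $|x|=|y|$, either $x^2$ is longer than its run and
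one of its neighbors is shorter than its run, or the other way around. Shift
the boundary between these two pieces so that one symbol passes from the long
piece to the short one. The total deficit drops by one and at most one symbol
becomes wrong, so the weight does not increase. Repeat until $|x^2|=m$.

Now the pieces have lengths $a+s$, $m$, $m-s$ for some $s$. The total deficit
is $|s|$, and the wrong symbols are the mismatches between $x$ and $y_s$. Hence
the weight is $F(s)$.
\end{proof}

\begin{lemma}\label{lem:scan}
If $s=4i-3$ for some $i\in[t]$ with $\alpha_i=\beta_i=1$, then $F(s)=k-1$. For
every other $s$ we have $F(s)\ge k$.
\end{lemma}

\begin{proof}
For $s\le-k$ we have $F(s)\ge|s|\ge k$. For $-k<s\le0$, the $4t$ zeros of $y_s$
face part of $1^{a-h}\circ\bar u$, because $a-h\ge k$. That string has only $t$
zeros, so this gives at least $3t$ mismatches. The $h$ leading zeros of $x$ and
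the $3t$ zeros of $v$ are mismatches too. Thus $F(s)\ge h+6t=k$, with equality
at $s=0$.

For $1\le s\le m$, passing from $y_{s-1}$ to $y_s$ changes the symbol facing
$\bar u_s$ from $0$ to $1$, and the symbol facing $v_s$ from $1$ to $0$.
Therefore
\[
F(s)-F(s-1)=1+(2u_s-1)+(2v_s-1)=2(u_s+v_s)-1.
\]
Starting from $F(4i-4)=k$ and writing $\sigma=\alpha_i+\beta_i$, we get the
following values on the $i$-th block.
\[
\begin{array}{c|cccc}
s&4i-3&4i-2&4i-1&4i\\ \hline
u_s+v_s&2-\sigma&\sigma&0&0\\
F(s)&k+3-2\sigma&k+2&k+1&k
\end{array}
\]
The block ends at $k$, so by induction the table holds for all $i\in[t]$. An
entry of the last row is below $k$ only when $s=4i-3$ and $\sigma=2$, and then
it is $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If $\dis(\alpha,\beta)=1$, the two lemmas give $\ed(x,y)\ge k$.

Otherwise Lemma~\ref{lem:scan} gives an $s\in[m]$ with $F(s)=k-1$. Since $s\le
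h$, the first $s$ positions are mismatches between $x$ and $y_s$. Correct all
the other mismatches by substitutions, which turns $x$ into
$0^s1^a0^m1^{m-s}$. Then delete the $s$ leading zeros and append $s$ ones to
obtain $y$. This takes $(\ham(x,y_s)-s)+2s=F(s)=k-1$ operations.
\end{proof}

The space bound follows by the usual simulation.

\begin{restated}
For $k\ge1$, $n\ge3k$ and $|\Sigma|\ge2$, deciding $\ed(x,y)\ge k$ on
$\Sigma^n$ with success probability at least $2/3$ in $R$ passes requires
$\Omega(k/R)$ bits of space.
\end{restated}

\begin{proof}
Name two symbols of $\Sigma$ as $0$ and $1$, and let the algorithm use $S$
bits. For $b\in\{0,1\}$ we have $\ed(b\,0^{k-1}1^{n-k},1^n)=k-b$, so the answer
can depend on the first symbol of the stream. Hence $S\ge1$, which settles
$k<10$.

For $k\ge10$, Alice and Bob run the algorithm on the strings $x,y$ above. Both
know $y$, so they can answer its queries without communicating. In each pass
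Alice feeds it $0^h1^{a-h}\circ\bar u$ and Bob feeds it $v$, and they send the
memory state whenever they hand over. By Theorem~\ref{thm:reduction}, this
computes $\dis(\alpha,\beta)$ with error at most $1/3$, using at most
$(2R-1)S+1\le2RS$ bits. By Lemma~\ref{lem:dis}, $2RS=\Omega(t)=\Omega(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first item take $k=\lfloor n/3\rfloor$. For the second take
$k=\lfloor\min(1/\eps,n/3)\rfloor$. Then $(1+\eps)(k-1)<k$, so a $1+\eps$
approximation is at least $k$ exactly when $\ed(x,y)\ge k$.
\end{proof}

\end{document}
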